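\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\G{{\mathbb G}}
\def\eps{\epsilon}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tm}{{\mathsf t}}
\newcommand{\fp}{{\mathsf u}}
\newcommand{\lp}{\lessapprox}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The invariance principle for occupation measures]{Sharp Wasserstein rates in the invariance principle for occupation measures of hyperbolic flows}
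\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37A50, 37D20, 37D25, 37C45, 60F17, 60B12}
\keywords{Nonuniformly hyperbolic flow, occupation measure, invariance principle, Wasserstein distance, multifractal spectrum}

\begin{abstract}
We approximate the Birkhoff integrals of all $C^s$ observables of a hyperbolic flow simultaneously by a single Brownian motion. For equilibrium states of Axiom~A flows we find the critical smoothness for this to be possible. Above it we determine the Wasserstein convergence rate up to logarithmic factors. Both are governed by the multifractal spectrum of the measure. For volume-preserving Anosov flows in dimension $D+1$, and for finite horizon planar Lorentz gases ($D=2$), the uniform invariance principle holds if and only if $s>D/2$, and the rate is $n^{1/2-s/D}$ for $s\le D$ and $n^{-1/2}$ for $s\ge D$. We also obtain rates for nonuniformly hyperbolic flows of every order $p>2$. No mixing assumption is made on the flow.
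\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

H\"older observables of uniformly hyperbolic flows obey the central limit theorem (CLT) and the weak invariance principle (WIP) \cite{DP84,R73}. So do those of flows modelled by Young towers with square integrable return time \cite{MT04,Y98,Y99}. Rates in the WIP were obtained for maps in \cite{AM19,F25,LW24} and for flows by Paviato~\cite{P24}. For one scalar observable of a nonuniformly hyperbolic flow of order $p\ge4$, Melbourne and Wang~\cite{MW25} proved the Wasserstein rate $n^{-1/4}(\log n)^{1/2}$. Couplings with errors close to those of Koml\'os, Major and Tusn\'ady~\cite{KMT} were constructed for scalar observables of maps in \cite{CDKM,K18}. Very recently, Li and Wu~\cite{LiWu} treated any fixed finite number of observables, for maps and flows. Their almost sure error before normalization is $o(n^{1/p})$, or $o(n^\eps)$ for exponential tails.

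In all these results, finitely many observables are chosen first and the Brownian motion is then built for them. One would like to know whether the orbit itself is close to a Brownian motion, whatever is measured. We therefore consider the fluctuations of the \emph{occupation measure} of a flow $\Psi_t$ on $(M,\mu)$,
\begin{equation}\label{eq:Wn}
W_n(t)=\frac1{\sqrt n}\int_0^{nt}(\delta_{\Psi_ux}-\mu)\,du,\qquad t\in[0,1],
\end{equation}
where $x$ has law $\mu$. We regard $W_n$ as a process in the dual of $C^s(M)$. The $q$-Wasserstein distance to a limit $W$ is then
\[
\cW_q(W_n,W)=\inf\Big\|\sup_{t\in[0,1]}\ \sup_{\|v\|_{C^s}\le1}|W_n(t)(v)-W(t)(v)|\Big\|_{L^q},
\]
the infimum being over all couplings.

For independent samples, uniform limit theorems of this kind are classical~\cite{Du99}, and coupling rates are studied in \cite{BM06,CY24,Ko94,Ri94}. For results on empirical processes of dynamical systems, see for instance \cite{CMS04,DMR13,DDT14}. We know of no earlier sharp threshold or rate for~\eqref{eq:Wn}, even for geodesic flows on hyperbolic surfaces.

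In this paper we determine both. Let $\cD_j$ be the set of dyadic cubes of side $2^{-j}$. For a finite compactly supported measure $m\ne0$ on a Euclidean space, put
\begin{equation}\label{eq:Theta}
\begin{split}
\tau(m)&=\limsup_{j\to\infty}\frac1j\log_2\sum_{Q\in\cD_j}m(Q)^{1/2},\\
\Theta_s(m,n)&=\sum_{j\ge0}2^{-js}\sum_{Q\in\cD_j}\min\big\{1,\sqrt{n\,m(Q)}\big\}.
\end{split}
\end{equation}
Thus $2\tau(m)$ is the upper R\'enyi dimension of order $\frac12$. We write $a_n\lp b_n$ if $a_n\le C(\log n)^\kappa b_n$ for some $C,\kappa$ and all large $n$, and $a_n\approx b_n$ if $a_n\lp b_n\lp a_n$.

\begin{thm}\label{thm:A}
Let $\Psi_t$ be a $C^\infty$ flow on a compact manifold, and let $\mu$ be the equilibrium state of a H\"older potential on a hyperbolic basic set that is not a single orbit. Let $\rho$ be the measure induced by $\mu$ on a Markov cross-section, read in smooth charts.

If $0<s<\tau(\rho)$, then $W_n(1)$ does not converge in distribution in $C^s(M)^*$. If $s>\tau(\rho)$, then $W_n$ converges to a Brownian motion $W$ in $C^s(M)^*$, and
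\[
\cW_q(W_n,W)\approx n^{-1/2}\,\Theta_s(\rho,n)\qquad\text{for all }1\le q<\infty.
\]
\end{thm}

\begin{thm}\label{thm:B}
Let $\Psi_t$ be a $C^\infty$ Anosov flow preserving a smooth volume $\mu$ on a closed connected manifold of dimension $D+1$, or a finite horizon planar dispersing billiard flow with Liouville measure $\mu$ and $D=2$. Then $W_n$ converges in distribution in $C([0,1],C^s(M)^*)$ if and only if $s>D/2$. In that case, for all $1\le q<\infty$,
\[
\cW_q(W_n,W)\approx\begin{cases}n^{\frac12-\frac sD},& D/2<s\le D,\\ n^{-\frac12},& s\ge D.\end{cases}
\]
\end{thm}

So for a Lorentz gas, or the geodesic flow on a negatively curved surface, one Brownian motion follows all $C^2$ observables at once with polylogarithmic error before normalization, whereas the WIP fails on the unit ball of Lipschitz functions. For flows of order $p>2$ we prove the rate $n^{1/2-s/D}+n^{-1/2+1/p}$, up to logarithms (Theorem~\ref{thm:poly}). We do not optimize the powers of $\log n$, and we leave open the case $s=\tau(\rho)$ for singular measures.

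The upper bounds rest on a Gaussian coupling whose error is polylogarithmic in every direction, even when the dimension is a large power of $n$. We obtain it from the martingale embedding method of Eldan, Mikulincer and Zhai~\cite{EMZ}, replacing their trace estimate by an operator norm estimate. Dependence is handled by conditioning on alternate blocks, as in Berkes, Liu and Wu~\cite{BLW}. The return to continuous time uses first passage times, as in \cite{LiWu}; see also~\cite{MR15}. The lower bounds use the fact that an occupation measure is positive, whereas a centred Gaussian field is symmetric.

Section~\ref{sec:main} gives the general results and derives Theorems~\ref{thm:A} and~\ref{thm:B} from them. In Section~\ref{sec:MCD} the upper bounds are reduced to one estimate in a sequence space. The coupling is built in Section~\ref{sec:coupling} and the estimate is proved in Section~\ref{sec:proof}. Section~\ref{sec:lower} contains the lower bounds.

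\subsubsection*{Notation:}
Constants $C,c>0$ and $\gamma\in(0,1)$ do not depend on $n$ and may vary between occurrences. We take $n$ large and set
\[
\ell=\log n,\qquad w=\lceil\ell^3\rceil.
\]
A quantity is \emph{negligible} if it is $O(n^{-K})$ for every $K$. For instance $\gamma^{w/\ell}$ is negligible. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable, or of its norm if it is vector or matrix valued. Matrices carry the operator norm. For $s=k+\eta$ with $k\in\Z$ and $\eta\in(0,1]$, $C^s$ means $C^{k,\eta}$.

Couplings are glued and probability spaces enlarged without comment. We use three standard facts.
\begin{itemize}
\item[(F1)] For at most $n^K$ random variables, $\|\max_i|Y_i|\|_\ell\le e^K\max_i\|Y_i\|_\ell$.
\item[(F2)] A centred Gaussian vector $G$ in a separable Banach space satisfies $\|G\|_q\le C\sqrt q\,\|G\|_1<\infty$ \cite[Chapter~3]{LT}.
\item[(F3)] Centred Gaussian vectors $G,G'$ in a Euclidean space, with covariances $P,P'$, can be coupled so that $\|\langle G-G',\theta\rangle\|_\ell\le C\sqrt\ell\,\|P-P'\|^{1/2}|\theta|$ for all $\theta$. This follows from $\|P^{1/2}-P'^{1/2}\|\le\|P-P'\|^{1/2}$.
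\end{itemize}

\section{Statement of the main results}
\label{sec:main}

\subsection{Nonuniformly hyperbolic flows}

Let $\Omega$ be the two-sided full shift on an at most countable alphabet, with shift map $F$. Let $\nu$ be an invariant probability measure such that, for all words $a,b,c$ and all $k\ge0$,
\begin{align}
\Big|\log\frac{\nu[abc]\,\nu[b]}{\nu[ab]\,\nu[bc]}\Big|&\le C\gamma^{|b|},\label{eq:dist}\\
\Big|\log\frac{\nu([a]\cap F^{-|a|-k}[c])}{\nu[a]\,\nu[c]}\Big|&\le C\gamma^{k}.\label{eq:psi}
\end{align}
Here $[a]$ is the cylinder of the word $a$, and $|a|$ is its length. These are the bounded distortion and mixing properties of full-branch Gibbs-Markov maps~\cite{AD01}. We write $S_kf=\sum_{i=0}^{k-1}f\circ F^i$.

Let $\Psi_t$ be a measurable flow or semiflow, defined almost everywhere on a probability space $(M,\mu)$. We assume that there are a measurable map $\pi:\Omega\to M$ and an integrable roof function $\varphi$ with $\inf\varphi>0$ such that $\Psi_{\varphi(\omega)}\pi\omega=\pi F\omega$ and
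\[
\mu(v)=\nu(R_v)/\bar\varphi,\qquad\text{where}\quad R_v(\omega)=\int_0^{\varphi(\omega)}v(\Psi_u\pi\omega)\,du,\quad\bar\varphi=\nu(\varphi),
\]
for all bounded measurable $v$.

\subsection{Spaces of observables}

Let $\cB$ be a Banach space of measurable functions on $M$, with $1\in\cB$ and $|v|_\infty\le\|v\|$. We assume that the closure $\cM$ of the finite signed measures in $\cB^*$ is separable. This holds if $\dim\cB<\infty$, or if $\cB=C^s(M)$ with $M$ compact.

Fix $s>0$. Our main assumption is that integrals along orbits can be computed from $C^s$ functions on a cross-section. Precisely, there are a bounded set $X\subset\R^N$, a bounded linear map $A:\cB\to C^s(\R^N)$, an integer $r=r(\omega_0)\ge1$ and measurable points $x_i(\omega)\in X$, $0\le i<r$, such that on an invariant set of full measure
\begin{gather}
R_v(\omega)=\sum_{i=0}^{r-1}(Av)(x_i(\omega))\quad\text{for all }v\in\cB,\label{eq:A}\\
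|x_i(\omega)-x_i(\omega')|\le C\gamma^k\quad\text{if $\omega,\omega'$ agree on }[-k,k].\label{eq:hol}
\end{gather}
The flow has \emph{order $p$} if $r\in L^p$, and \emph{exponential tails} if $\nu(r>k)\le Ce^{-ck}$. We always assume that it has some order $p>2$. Define the finite measure
\[
\rho=\int_\Omega\sum_{i=0}^{r-1}\delta_{x_i}\,d\nu\quad\text{on }X.
\]

\subsection{The main results}

We regard \eqref{eq:Wn} as a random element of $C([0,1],\cB^*)$ and compute $\cW_q$ in that space. Brownian motions in $\cB^*$ are centred and take values in a separable subspace.

\begin{thm}\label{thm:poly}
Suppose that the flow has order $p>2$, that $X$ meets $O(2^{jD})$ cubes of $\cD_j$ for some $D>0$, and that $s>D/2$. Then there is a Brownian motion $W$ in $\cB^*$ such that
\[
\cW_p(W_n,W)\lp n^{\frac12-\frac sD}+n^{-\frac12+\frac1p}.
\]
\end{thm}

\begin{thm}\label{thm:exp}
Suppose that the flow has exponential tails and that $s>\tau(\rho)$. Then there is a Brownian motion $W$ in $\cB^*$ such that
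\[
\cW_q(W_n,W)\lp n^{-1/2}\Theta_s(\rho,n)\qquad\text{for all }1\le q<\infty.
\]
\end{thm}

\begin{rem}\label{rem:Theta}
Let $s>\tau(m)$. Splitting the sum in \eqref{eq:Theta} at $2^j=n^\eps$, with $\eps$ small, shows that $\Theta_s(m,n)=O(n^b)$ for some $b<\frac12$. In particular the rate above tends to zero. Also, the levels $j>K\ell$ contribute $O(1)$ if $K$ is large.

For $0<b<\frac12$ and bounded $x\ge0$ we have $\sum_{k\ge0}2^{-kb}\min\{1,\sqrt{2^kx}\}\asymp x^b$. Hence
\[
\limsup_{n\to\infty}\frac{\log\Theta_s(m,n)}{\log n}=\inf\Big\{b>0:\sum_{j\ge0}2^{-js}\sum_{Q\in\cD_j}m(Q)^b<\infty\Big\}.
\]
So the exponent in Theorem~\ref{thm:A} is found by inverting the $L^q$-spectrum of $\rho$.

If $m$ charges $O(2^{jD})$ cubes of $\cD_j$, then the Cauchy-Schwarz inequality gives $\tau(m)\le D/2$, and $\Theta_s(m,n)\lp1+n^{1-s/D}$ for $s>D/2$. Both bounds are attained when $m$ is comparable to Lebesgue measure on a ball in $\R^D$.
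\end{rem}

For the lower bounds, let $M$ be a compact $d$-dimensional manifold, let $\cB=C^s(M)$, and let $\Psi_t$ be invertible. A \emph{flow box} is a $C^\infty$ diffeomorphism $\Gamma$ from $\Sigma\times(0,\eps)$ onto an open subset of $M$, where $\Sigma\subset\R^{d-1}$ is open and $\eps\le\inf\varphi$, such that $\Psi_t\Gamma(x,u)=\Gamma(x,u+t)$ for $u,u+t\in(0,\eps)$. In these coordinates $\mu=m_\Gamma\times{\rm Lebesgue}$. We require that balls of radius $\delta$ have $m_\Gamma$-measure $O(\delta^\beta)$ for some $\beta>0$. A \emph{transverse measure} is a nonzero measure $m\le Cm_\Gamma$ with compact support in $\Sigma$.

\begin{thm}\label{thm:lower}
Let $m$ be a transverse measure for a flow box $\Gamma$.

$(a)$ Suppose that $s<\tau(m)$, or that $m_\Gamma$ has a positive continuous density and $s=(d-1)/2$. Then $W_n(1)$ does not converge in distribution in $\cB^*$.

$(b)$ Suppose that $s>\tau(m)$ and that $W_n$ converges in distribution to a Brownian motion $W$. Then $n^{-1/2}\Theta_s(m,n)\lp\cW_1(W_n,W)$.
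\end{thm}

\subsection{Examples}

\begin{exam}[Flows modelled by Young towers]\label{ex:young}
Consider a nonuniformly hyperbolic flow as in \cite[Section~5.1]{MW25}, with Poincar\'e map $T$, $C^\eta$ return time $h$ and induced map $T^r:Y\to Y$. Let $\nu$ be the law of the two-sided itinerary in the natural extension of the induced map. Suppose that the itineraries of $y,y'$ agree on $[-k,k]$. The contraction estimate \cite[(5.1)]{MW25}, applied from time $-k$, gives $d(T^iy,T^iy')\le C\gamma^k$ for $0\le i<r$. In particular $y=\pi\omega$ is a function of the itinerary. Moreover $R_v=\sum_{i<r}\tilde v(T^iy)$, where $\tilde v=\int_0^hv\circ\Psi_u\,du$.

If $M$ is compact and the cross-section is a subset of $\R^N$, we may take $\cB=C^s(M)$ for any $s\le\eta$, with $x_i=T^iy$ and with $Av$ the Whitney extension of $\tilde v$.

Without any geometric assumption, we may take $\cB$ to have a finite basis of H\"older observables $v_1=1,v_2,\dots,v_N$. Put $x_i=(\tilde v_1,\dots,\tilde v_N)(T^iy)$, let $Av_k$ be the $k$th coordinate function times a cutoff, and take $s=D=N$. Theorem~\ref{thm:poly} gives $\cW_p\lp n^{-1/2+1/p}$, which improves the exponent in~\cite{MW25} for all $p>4$. For exponential tails we get $\cW_q\lp n^{-1/2}$.
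\end{exam}

\begin{exam}[Axiom A flows]\label{ex:axiomA}
In the setting of Theorem~\ref{thm:A}, the flow is modelled by a suspension over an irreducible subshift of finite type with a Gibbs measure \cite{B73,BR75}. The symbols $a$ correspond to subsets of smooth transverse discs $\Sigma_a$. For each allowed transition $ab$, the corresponding points form a compact set $X_{ab}\subset\Sigma_a$, near which the flight time $h_{ab}$ to $\Sigma_b$ is smooth.

Using charts, place the sets $X_{ab}$ disjointly in $\R^{d-1}$, $d=\dim M$, and call their union $X$. Near $X_{ab}$, let $Av$ be $\int_0^{h_{ab}}v\circ\Psi_u\,du$ times a cutoff. The first return to a fixed symbol is a full-branch Gibbs-Markov shift with exponential tails. So \eqref{eq:A} and \eqref{eq:hol} hold with $\cB=C^s(M)$ for every $s>0$.

Each $\rho|_{X_{ab}}$ is a transverse measure for a short flow box over $\Sigma_a$. The bound on balls holds because a $\delta$-ball lies in a Bowen ball of length $c\log(1/\delta)$, whose measure is exponentially small in its length by the Gibbs property. Finally, $\tau(\rho)=\max_{ab}\tau(\rho|_{X_{ab}})$ and $\Theta_s(\rho,n)\le\sum_{ab}\Theta_s(\rho|_{X_{ab}},n)$.

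Hence Theorem~\ref{thm:A} follows from Theorems~\ref{thm:exp} and~\ref{thm:lower}. An invariant volume of an Anosov flow is an equilibrium state, so the same theorems and Remark~\ref{rem:Theta} give the Anosov case of Theorem~\ref{thm:B}.
\end{exam}

\begin{exam}[Planar periodic Lorentz gases]
Consider the billiard flow on $\mathbb T^2$ outside finitely many disjoint closed convex scatterers with $C^3$ boundaries of positive curvature, and assume finite horizon. We take $M=\mathbb T^2\times S^1$. By Young~\cite{Y98}, the collision map has a tower with exponential tails. The collision points satisfy the estimate in Example~\ref{ex:young}, and the sequence of scatterers met before a return is constant on each partition element.

Lifted to the plane and up to translation, there are finitely many pairs of scatterers joined by a free flight. For each pair, fix a line strictly separating them. All flights between the pair cross this line at an angle bounded below. Split the integral of $v$ along a flight at the crossing. The first part is a $C^s$ function of the initial position and velocity, defined near the compact set of such data in $\R^4$. The second part is such a function of the final position and velocity.

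Thus \eqref{eq:A} and \eqref{eq:hol} hold with two points $x_i$ per flight, and $X$ is a finite disjoint union of subsets of compact surfaces. So $D=2$. Any small flow box away from the scatterers has a smooth positive transverse density. Theorems~\ref{thm:exp} and~\ref{thm:lower} and Remark~\ref{rem:Theta} now complete the proof of Theorem~\ref{thm:B}.
\end{exam}

\section{Martingale-coboundary decomposition for the occupation measure}
\label{sec:MCD}

\subsection{Scalar observables}

Let $\cF_k=\sigma(\omega_i:i\le k)$ and $f^{[k]}=\E(f\,|\,\omega_{-k},\dots,\omega_k)$. We need a quantitative form of Gordin's decomposition~\cite{G69}.

\begin{prop}\label{prop:gordin}
Suppose that $\|f\|_2\le H$ and $\|f-f^{[k]}\|_2\le H\gamma^k$ for all $k\ge0$. Then
\[
f-\nu(f)=\hat f+\chi\circ F-\chi,
\]
where $\hat f$ is $\cF_0$-measurable, $\E(\hat f|\cF_{-1})=0$, and
\[
\|\hat f\|_2+\|\chi\|_2\le C(k\|f\|_2+H\gamma^k)\quad\text{for all }k\ge1.
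\]
Moreover $|\Cov(f,f\circ F^k)|\le CH^2\gamma^{|k|}$ and $\|\hat f\|_2^2=\sum_{k\in\Z}\Cov(f,f\circ F^k)$.
\end{prop}

\begin{proof}
Assume $\nu(f)=0$ and put $f_k=f\circ F^k$. We have $\|f-\E(f|\cF_k)\|_2\le H\gamma^k$. Approximating $f$ by $f^{[\lfloor k/3\rfloor]}$ and using \eqref{eq:psi} gives $\|\E(f|\cF_{-k})\|_2\le CH\gamma^k$, as well as the covariance bound. Both of these norms are also at most $\|f\|_2$. Hence
\[
\chi=\sum_{k<0}\big(f_k-\E(f_k|\cF_{-1})\big)-\sum_{k\ge0}\E(f_k|\cF_{-1})
\]
satisfies the stated bound. A direct computation gives
\[
\hat f=f-\chi\circ F+\chi=\sum_{k\in\Z}\big(\E(f_k|\cF_0)-\E(f_k|\cF_{-1})\big).
\]
Both sides of the last identity in the statement equal $\lim_kk^{-1}\|S_kf\|_2^2$.
\end{proof}

A martingale difference that is an $L^2$ coboundary vanishes, so $\hat f$ is unique. By \eqref{eq:A} and \eqref{eq:hol}, the proposition applies to $R_v$ with $H=C\|v\|$, and in particular to $\varphi=R_1$. Define
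\begin{equation}\label{eq:sigma}
\sigma^2(v)=\bar\varphi^{-1}\|\hat R_v-\mu(v)\hat\varphi\|_2^2.
\end{equation}

\subsection{Wavelet coordinates}

Fix compactly supported wavelets on $\R^N$ of regularity greater than $\max\{s,1\}$, counting the scaling functions among those of level zero; see \cite[Chapters~3 and~6]{Me92}. Each wavelet $\psi_\alpha$ has a level $|\alpha|=j\ge0$. We normalize it so that $|\psi_\alpha|\le C$ and ${\rm Lip}\,\psi_\alpha\le C2^j$. The supports at level $j$ have diameter at most $C2^{-j}$ and bounded overlap. Every $f\in C^s(\R^N)$ has a uniformly convergent expansion $f=\sum c_\alpha(f)\psi_\alpha$, where the $c_\alpha$ are linear and
\[
|c_\alpha(f)|\le Ca_\alpha\|f\|_{C^s},\qquad a_\alpha=2^{-s|\alpha|}.
\]

From now on we keep only those $\alpha$ for which the support of $\psi_\alpha$ meets $X$. Let $\cI_j$ be the set of these at level $j$, so that $\#\cI_j\le C2^{jN}$. Let $E$ be the separable Banach space of real families $\xi=(\xi_\alpha)$ with $\|\xi\|=\sum a_\alpha|\xi_\alpha|<\infty$.

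Define $R=(R_\alpha)$ by $R_\alpha=\sum_{i<r}\psi_\alpha(x_i)$. If $\omega,\omega'$ agree on $[-k,k]$, then
\begin{equation}\label{eq:Rj}
\sum_{\alpha\in\cI_j}|R_\alpha|\le Cr,\qquad\sum_{\alpha\in\cI_j}|R_\alpha(\omega)-R_\alpha(\omega')|\le Cr\min\{1,2^j\gamma^k\}.
\end{equation}
Consequently
\begin{equation}\label{eq:RE}
\|R\|\le Cr,\qquad\|R(\omega)-R(\omega')\|\le Cr\gamma^k.
\end{equation}
Define bounded linear maps $\iota:E\to\cB^*$ and $\tm:E\to\R$ by
\[
(\iota\xi)(v)=\sum_\alpha c_\alpha(Av)\xi_\alpha,\qquad\tm(\xi)=(\iota\xi)(1).
\]
By \eqref{eq:A}, $(\iota R)(v)=R_v$ and $\tm(R)=\varphi\le Cr$. Writing $\bar R=\nu(R)$, we have $\iota\bar R=\bar\varphi\mu$.

Both upper bounds follow from the next result, which is proved in Section~\ref{sec:proof}.

\begin{thm}\label{thm:master}
Suppose that, for some $\eps>0$,
\begin{equation}\label{eq:sum}
\sum_\alpha2^{\eps|\alpha|}a_\alpha\|R_\alpha\|_2<\infty.
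\end{equation}
Put
\[
\lambda_n=n^{1/p}\|r\|_p,\qquad e_n=\sum_\alpha a_\alpha\inf_{L\ge0}\big\{L+\sqrt n\,\|R_\alpha1_{\{r>L\}}\|_2\big\}.
\]
Then there is a Brownian motion $W$ in $\cB^*$ such that $W(1)(v)$ has variance $\sigma^2(v)$ for all $v\in\cB$, and
\[
\cW_p(W_n,W)\lp n^{-1/2}(\lambda_n+e_n)\quad\text{uniformly in }2\le p\le\ell.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Here $\#\cI_j\le C2^{jD}$. By \eqref{eq:Rj} and the Cauchy-Schwarz inequality,
\[
\sum_{\alpha\in\cI_j}\|R_\alpha1_{\{r>L\}}\|_2\le C2^{jD/2}\|r1_{\{r>L\}}\|_2.
\]
Taking $L=0$ gives \eqref{eq:sum}. It also shows that the levels with $2^{jD}>n$ contribute $O(n^{1-s/D})$ to $e_n$.

For $2^{jD}\le n$, take $L=\lambda_n2^{-jD/p}$. Then $n\|r1_{\{r>L\}}\|_2^2\le\lambda_n^pL^{2-p}=2^{jD}L^2$. So level $j$ contributes at most $C\lambda_n2^{j(D-s-D/p)}$. This is monotone in $j$, and is therefore $O(n^{1/p}+n^{1-s/D})$. There are $O(\ell)$ such levels, so Theorem~\ref{thm:master} gives the result.
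\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $\rho_\alpha$ be the $\rho$-measure of the support of $\psi_\alpha$. Now $R_\alpha^2$ is at most $Cr$ times the number of points $x_i$ in this support. So for all $t>0$,
\[
\|R_\alpha\|_2\le C\sqrt{t\rho_\alpha}+Ce^{-ct},\qquad\|R_\alpha1_{\{r>t\}}\|_2\le Ce^{-ct}.
\]
At level $j$, each support meets boundedly many cubes of $\cD_j$, and conversely. Taking $t=K(j+1)$ with $K$ large, we deduce \eqref{eq:sum} from $s>\tau(\rho)$.

Next take $t=K(j+\ell)$ and $L\in\{0,t\}$. For $\alpha\in\cI_j$, the infimum in $e_n$ is at most
\[
C(j+\ell)\min\{1,\sqrt{n\rho_\alpha}\}+C2^{-jN}.
\]
Since $s>\tau(\rho)$, the levels $j>K'\ell$ contribute $O(1)$ for $K'$ large. Also $\Theta_s(\rho,n)\ge c$. Hence $e_n\le C\ell\,\Theta_s(\rho,n)$. Finally, apply Theorem~\ref{thm:master} with $p=\ell$, for which $\lambda_n=e\|r\|_\ell\le C\ell$.
\end{proof}

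\section{Gaussian couplings in high dimension}
\label{sec:coupling}

In this section $K$ is fixed and vectors lie in $\R^{N'}$ with $N'\le n^K$. Constants may depend on $K$ and on $\nu$, but not otherwise on the random vectors involved.

\begin{lem}\label{lem:indep}
Let $\zeta$ be a countably valued random variable. Let $\xi_1,\dots,\xi_k$, $k\le n$, be random vectors with $|\xi_i|\le1$ that are independent and centred conditionally on $\zeta$. Suppose that their conditional laws, viewed as functions of $\zeta$, are independent for odd $i$ and are independent for even $i$.

Then $S=\sum_i\xi_i$ can be coupled with a centred Gaussian vector $G$, independent of $\zeta$ and with the same covariance as $S$, so that
\[
\|\langle S-G,\theta\rangle\|_\ell\lp|\theta|\quad\text{for all }\theta\in\R^{N'}.
\]
\end{lem}

\begin{proof}
\textbf{(1)} We may assume that the conditional laws have finite support. Indeed, partition the unit ball into finitely many cells of diameter at most $n^{-2}$, and replace $\xi_i$ by its conditional expectation given $\zeta$ and the cell containing $\xi_i$. This changes $S$ and its covariance by $O(1)$, which is harmless by (F3).

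The centred probability measures on a finite set form a polytope. Each vertex of the polytope has affinely independent support, since an affine dependence would allow it to be perturbed in two opposite directions. So each conditional law is a mixture of centred laws on the vertices of simplices. Choose a simplex for each $i$ according to this mixture, by a rule that depends only on the conditional law and on randomness private to $i$.

\vspace{1ex}\noindent\textbf{(2)}
Starting from $0$, run a Brownian motion in the $i$th simplex until it hits a proper face. Continue with a Brownian motion in that face, and so on, until a vertex is reached at time $T_i$. We drive these processes by independent Brownian motions $\beta_i$ in $\R^{N'}$. This gives bounded martingales $M_i(u)=\int_0^u\Pi_i\,d\beta_i$, where $\Pi_i(u)$ is an orthogonal projection that is nonzero exactly for $u<T_i$. The filtration contains $\zeta$ and the simplices at time $0$.

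Barycentric coordinates are bounded martingales, so $M_i(\infty)$ has the required conditional law. We may therefore take $\xi_i=M_i(\infty)$.

Since $|M_i(u)|^2-\int_0^u\operatorname{rank}\Pi_i$ is a martingale, the conditional expectation of $(T_i-u)^+$ at time $u$ is at most $1$. Iterating Markov's inequality gives $\P(T_i>u)\le2^{1-u/2}$.

\vspace{1ex}\noindent\textbf{(3)}
Put $P_u=\sum_i\Pi_i(u)$ and $\bar P_u=\E P_u$. The martingale $\sum_iM_i$ has quadratic variation $\int P_u\,du$. Hence $S=\int_0^\infty P_u^{1/2}\,d\beta(u)$, where $\beta$ is a Brownian motion with respect to an extension of the filtration. In particular $\beta$ is independent of $\zeta$. Following~\cite{EMZ}, set
\[
G=\int_0^\infty\bar P_u^{1/2}\,d\beta(u).
\]
This vector is Gaussian, is independent of $\zeta$, and has the covariance of $S$. By the Burkholder-Davis-Gundy and Minkowski inequalities,
\[
\|\langle S-G,\theta\rangle\|_\ell\le C\ell\,|\theta|\Big(\int_0^\infty\big\|P_u^{1/2}-\bar P_u^{1/2}\big\|_\ell^2\,du\Big)^{1/2}.
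\]
For fixed $u$, the matrices $\Pi_i(u)$ are independent within each parity class. By Theorem~\ref{thm:sqrt} in the appendix, the integrand is $O(\ell^4)$. It is also at most $4n(n2^{1-u/2})^{2/\ell}$, because $\|P_u\|\le n1_{\{\max_iT_i>u\}}$. Use the first bound for $u\le C\ell^2$, with $C$ large, and the second bound for larger $u$.
\end{proof}

Let $L_0^2$ be the space of mean zero functions in $L^2(\nu)$. An \emph{isonormal process} $\G$ is a linear isometry from $L_0^2$ into a space of jointly Gaussian centred random variables. We apply $\G$ to vector valued functions coordinatewise.

\begin{prop}\label{prop:gibbs}
Let $U:\Omega\to\R^{N'}$ depend only on $\omega_{-w},\dots,\omega_w$, with $|U|\le1$ and $\nu(U)=0$. Then $\omega\sim\nu$ can be coupled with an isonormal process $\G$ so that
\[
\|\langle S_kU-\G(S_kU),\theta\rangle\|_\ell\lp|\theta|\quad\text{for all }k\le n,\ \theta\in\R^{N'}.
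\]
\end{prop}

\begin{proof}
\textbf{(1)} We first encode all the partial sums in one vector. Let $n\le2^h<2n$, and let $I$ range over the dyadic intervals of integers in $[0,2^h)$. Set
\[
U_k=(1_{\{k\in I\}}\,U\circ F^k)_I,\qquad S=\sum_{k=0}^{n-1}U_k.
\]
Then $|U_k|\le\sqrt{h+1}$, and the dimension is at most $4nN'$. Every interval $[0,k)$ is a disjoint union of at most $h+1$ dyadic intervals. So $\langle S_kU,\theta\rangle=\langle S,\theta'\rangle$ for some $\theta'$ with $|\theta'|\le\sqrt{h+1}\,|\theta|$.

It therefore suffices to couple $S$ with a Gaussian vector $G$ of the same covariance so that $\|\langle S-G,\theta'\rangle\|_\ell\lp|\theta'|$ for all $\theta'$. We then put $\G(S)=G$, and extend $\G$ independently to the orthogonal complement of the coordinates of $S$.

\vspace{1ex}\noindent\textbf{(2)}
Consider the blocks $b_i=(\omega_k)_{10wi\le k<10w(i+1)}$ for $-2\le i\le i_1$, where $i_1=O(n/w)$ is even and so large that these include all blocks used below. Let $\tilde\nu$ be the following law. The even blocks are independent, each with its law under $\nu$. Given these, the odd blocks are independent, with laws $\nu(b_i\,|\,b_{i-1},b_{i+1})$. By \eqref{eq:dist} and then \eqref{eq:psi},
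\[
\nu[b_{-2}\cdots b_{i_1}]=e^{O(n\gamma^w)}\,\nu[b_{-2}]\prod_{i\text{ odd}}\frac{\nu[b_{i-1}b_ib_{i+1}]}{\nu[b_{i-1}]}=e^{O(n\gamma^w)}\,\tilde\nu(b_{-2},\dots,b_{i_1}).
\]
So the two laws can be coupled to agree outside an event of probability $O(n\gamma^w)$. Since $|S|\le n\sqrt{h+1}$, the resulting changes in $S$, measured in $L^\ell$, and in its covariance are negligible. By (F3), we may work under $\tilde\nu$.

\vspace{1ex}\noindent\textbf{(3)}
For odd $i$, let $Y_i^-$ and $Y_i^+$ be the sums of those $U_k$, $0\le k<n$, for which $k-10wi$ lies in $[-5w,5w)$ and in $[5w,15w)$ respectively. Then $S=\sum_{i\text{ odd}}(Y_i^-+Y_i^+)$.

The vector $Y_i^\pm$ is a function of $(b_i,b_{i\pm1})$. The coordinates on which $(Y_i^\pm,b_{i\pm1})$ depends are at distance at least $4w$ from the block $b_{i\mp1}$. By \eqref{eq:psi},
\[
\E_\nu(Y_i^\pm\,|\,b_{i-1},b_{i+1})=\E_\nu(Y_i^\pm\,|\,b_{i\pm1})
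\]
up to a uniformly negligible error. Up to such an error, then, $S=\sum_{i\text{ odd}}\xi_i+\sum_{i\text{ even}}\xi_i'$, where
\begin{align*}
\xi_i&=Y_i^-+Y_i^+-\E_\nu(Y_i^-+Y_i^+\,|\,b_{i-1},b_{i+1}),\\
\xi_i'&=\E_\nu(Y_{i-1}^++Y_{i+1}^-\,|\,b_i).
\end{align*}
All these vectors have norm $O(w\sqrt h)\lp1$.

\vspace{1ex}\noindent\textbf{(4)}
Let $\zeta$ be the family of even blocks. Under $\tilde\nu$, the $\xi_i'$ are independent and centred. After rescaling, Lemma~\ref{lem:indep} with trivial conditioning couples $\zeta$ with a Gaussian vector $G'$ approximating $\sum\xi_i'$.

Given $\zeta$, the $\xi_i$ are independent and centred, and the conditional law of $\xi_i$ is a function of $(b_{i-1},b_{i+1})$. These laws are independent for $i\equiv1$ and for $i\equiv3\pmod 4$. So Lemma~\ref{lem:indep} also gives a Gaussian vector $G''$, independent of $\zeta$, approximating $\sum\xi_i$.

Glue the two couplings so that they are conditionally independent given $\zeta$. Then $G'$ and $G''$ are independent. The two sums are uncorrelated, so the Gaussian vector $G'+G''$ has the covariance of $S$ up to a negligible error. One more application of (F3) completes the proof.
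\end{proof}

\section{Proof of Theorem~\ref{thm:master}}
\label{sec:proof}

Throughout this section $2\le p\le\ell$, and constants do not depend on $p$. Note that $\lambda_n\ge1$.

By \eqref{eq:Rj}, Proposition~\ref{prop:gordin} applies to $R_\alpha$ with $H=C2^{|\alpha|}$. Taking $k$ to be a large multiple of $|\alpha|+1$, we get
\[
\|\hat R_\alpha\|_2+\|\chi_\alpha\|_2\le C(|\alpha|+1)\|R_\alpha\|_2+C2^{-N|\alpha|}.
\]
Hence, by \eqref{eq:sum},
\begin{equation}\label{eq:hat}
\sum_\alpha a_\alpha(\|\hat R_\alpha\|_2+\|\chi_\alpha\|_2)<\infty.
\end{equation}
Let $\G$ be any isonormal process. By \eqref{eq:hat} and the orthogonality of martingale differences, the vectors $\G(\hat R\circ F^k)$, $k\ge0$, are independent identically distributed Gaussian vectors in $E$. Adding independent Brownian bridges, we obtain a Brownian motion $B$ in $E$ with $B(k)=\G(S_k\hat R)$. Put
\[
Z(u)=u\bar R+B(u).
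\]

\subsection{The induced system}

\begin{lem}\label{lem:induced}
There is a coupling of $\omega\sim\nu$ with $Z$ such that
\[
\Big\|\max_{k\le n}\|S_kR-Z(k)\|\Big\|_p\lp\lambda_n+e_n.
\]
\end{lem}

\begin{proof}
For $f:\Omega\to E$, write $f^\circ=f-\nu(f)$ and $\Delta_k(f)=S_kf^\circ-\G(S_kf^\circ)$. Then
\[
S_kR-Z(k)=\Delta_k(R)+\G(\chi\circ F^k-\chi).
\]
By (F1) and (F2), any mean zero functions $f_k=(f_{k,\alpha})$ satisfy
\begin{equation}\label{eq:gmax}
\Big\|\max_{k\le n}\|\G(f_k)\|\Big\|_\ell\lp\max_{k\le n}\sum_\alpha a_\alpha\|f_{k,\alpha}\|_2.
\end{equation}
So by \eqref{eq:hat}, the coboundary term contributes $\lp1$.

Choose $L_\alpha\in\{0,1,2,4,8,\dots\}$ to minimize $L+\sqrt n\|R_\alpha1_{\{r>L\}}\|_2$. Since $r\ge1$, this minimum is at most twice the infimum in $e_n$. Comparison with $L=0$ shows that $L_\alpha\le C\sqrt n$. So the $L_\alpha$ take only $O(\ell)$ values.

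Let $J=\lceil K\ell\rceil$, and write $R=R^1+R^2+R^3$, where
\[
R^1_\alpha=R_\alpha^{[w]}1_{\{r\le L_\alpha\}},\qquad R^2_\alpha=R_\alpha^{[w]}1_{\{r>L_\alpha\}}\qquad\text{for }|\alpha|\le J,
\]
and $R^1_\alpha=R^2_\alpha=0$ for $|\alpha|>J$. By \eqref{eq:Rj} and \eqref{eq:sum}, we can fix $K$ so large that
\begin{equation}\label{eq:R3}
\|R^3\|\le Cr/n,\qquad\sum_\alpha a_\alpha\|R^3_\alpha\|_2\le C/n.
\end{equation}
We estimate the three parts in turn. Only the first depends on the choice of coupling.

\vspace{1ex}\noindent\textbf{(1)}
Consider the vector with coordinates $R^1_\alpha/L_\alpha$, where $|\alpha|\le J$ and $L_\alpha>0$. Its dimension is polynomial in $n$. By \eqref{eq:Rj}, the coordinates with a given level and a given value of $L_\alpha$ have sum of squares $O(1)$. So the vector has Euclidean norm $O(\ell)$. Centre it, rescale it, and take the coupling of Proposition~\ref{prop:gibbs}. Letting $\theta$ be a coordinate vector and using (F1), we obtain $\|\max_k|\Delta_k(R^1)_\alpha|\|_\ell\lp L_\alpha$. Therefore
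\[
\Big\|\max_{k\le n}\|\Delta_k(R^1)\|\Big\|_\ell\lp\sum_\alpha a_\alpha L_\alpha\le2e_n.
\]

\vspace{1ex}\noindent\textbf{(2)}
Split $S_k(R^2)^\circ$ according to the residue of the time modulo $4w$. Within one residue class, the terms depend on sets of coordinates separated by at least $w$. By \eqref{eq:psi}, their joint law is at most $e^{Cn\gamma^w}\le2$ times the product of their laws.

For independent centred vectors $Y_i$ in a separable Banach space, Doob's inequality and \cite[Theorem~6.20]{LT} give
\[
\Big\|\max_k\big\|\textstyle\sum_{i\le k}Y_i\big\|\Big\|_p\le Cp\Big(\E\big\|\textstyle\sum_iY_i\big\|+\big\|\max_i\|Y_i\|\big\|_p\Big).
\]
In our case the expectation is at most $\sum_\alpha a_\alpha\sqrt n\|R^2_\alpha\|_2$. This is at most $2e_n$, by Jensen's inequality and since $r$ depends only on $\omega_0$. The last term is at most $C\lambda_n$, because $\|R^2\|\le Cr$. Summing over the residue classes,
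\[
\Big\|\max_{k\le n}\|S_k(R^2)^\circ\|\Big\|_p\lp e_n+\lambda_n.
\]
The same splitting gives $\|S_k(R^2_\alpha)^\circ\|_2\lp\sqrt n\|R^2_\alpha\|_2$. So by \eqref{eq:gmax}, the Gaussian part of $\Delta_k(R^2)$ contributes $\lp e_n$.

\vspace{1ex}\noindent\textbf{(3)}
By \eqref{eq:R3}, \eqref{eq:gmax} and the triangle inequality, $\Delta_k(R^3)$ contributes $\lp\|r\|_p\le\lambda_n$.
\end{proof}

\subsection{Change of time}

The real process $\tm(Z(u))$ is a Brownian motion with drift $\bar\varphi>0$. Define
\[
\fp(t)=\inf\{u\ge0:\tm(Z(u))=t\},\qquad V(t)=B(t/\bar\varphi)-\tm(B(t/\bar\varphi))\,\bar R/\bar\varphi.
\]

\begin{lem}\label{lem:time}
There is a coupling of $Z$ with a copy $V'$ of $V$ such that
\[
\Big\|\max_{t\in\{0,\dots,n\}}\|Z(\fp(t))-t\bar R/\bar\varphi-V'(t)\|\Big\|_\ell\lp1.
\]
\end{lem}

\begin{proof}
Rescaling $u$, we may assume that $\bar\varphi=1$. We may also assume that $n$ is a power of $2$. If $\tm(B)\equiv0$, then $\fp(t)=t$ and we take $V'=V$.

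Otherwise, write $B=\tm(B)z+B^\perp$, where $z\in E$ is chosen so that the Brownian motion $B^\perp$ is independent of $\tm(B)$. Then $V=(z-\bar R)\tm(B)+B^\perp$. Since $\tm(B(\fp(t)))=t-\fp(t)$, we also have
\[
Z(\fp(t))-t\bar R=(z-\bar R)(t-\fp(t))+Y(t),\qquad Y(t)=B^\perp(\fp(t)).
\]
The increments of $\fp$ over unit intervals are independent inverse Gaussian variables. They have mean $1$, an exponential moment, and the same variance as $\tm(B(1))$. By~\cite{KMT}, there is a copy $\beta$ of $\tm(B)$ such that
\[
\P\Big(\max_{t\in\{0,\dots,n\}}|t-\fp(t)-\beta(t)|>C\ell+x\Big)\le Ce^{-cx}\quad\text{for all }x>0.
\]
We can take $(\fp,\beta)$ independent of $B^\perp$. It remains to approximate $Y$ by a copy $Y'$ of $B^\perp$ that is independent of $\beta$.

We use L\'evy's midpoint construction. Let $I=[t_0,t_2]\subset[0,n]$ be a dyadic interval of length $|I|\ge2$ with midpoint $t_1$. Put $u_i=\fp(t_i)-\fp(t_{i-1})$ for $i=1,2$. Define $g$ and $g_I$ by
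\[
Y(n)=\sqrt{\fp(n)}\,g,\qquad Y(t_1)=\frac{u_2Y(t_0)+u_1Y(t_2)}{u_1+u_2}+\sqrt{\frac{u_1u_2}{u_1+u_2}}\,g_I.
\]
Conditionally on $(\fp,\beta)$, the vectors $g$, $g_I$ are independent copies of $B^\perp(1)$. So they are independent of $(\fp,\beta)$. Define $Y'$ at integer times by
\[
Y'(0)=0,\qquad Y'(n)=\sqrt n\,g,\qquad Y'(t_1)=\tfrac12(Y'(t_0)+Y'(t_2))+\tfrac12\sqrt{|I|}\,g_I,
\]
and complete it to a copy of $B^\perp$ using independent randomness.

The value of $Y-Y'$ at $t_1$ is the average of its values at $t_0$ and $t_2$, plus
\[
\eps_I=\frac{u_1-u_2}{2(u_1+u_2)}\,(Y(t_2)-Y(t_0))+\Big(\sqrt{\frac{u_1u_2}{u_1+u_2}}-\tfrac12\sqrt{|I|}\Big)g_I.
\]
We have $|u_1-u_2|/\sqrt{u_1+u_2}\le\sqrt2\,|\sqrt{u_1}-\sqrt{u_2}|$, and the function $xy/\sqrt{x^2+y^2}$ is Lipschitz for $x,y>0$. So, given $\fp$, the vector $\eps_I$ is distributed as $B^\perp(1)$ times a scalar of size at most
\[
C\sum_{i=1,2}\big|\sqrt{u_i}-\sqrt{|I|/2}\,\big|\le C\sum_{i=1,2}|I|^{-1/2}\big|u_i-|I|/2\big|.
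\]
By Bernstein's inequality, this scalar has $L^\ell$ norm $O(\ell)$. Thus $\|\eps_I\|_\ell\lp1$, and likewise $\|Y(n)-Y'(n)\|_\ell\lp1$. Take the maximum over the intervals of each length using (F1), and sum over the $O(\ell)$ lengths. This gives $\|\max_t\|Y(t)-Y'(t)\|\|_\ell\lp1$. The lemma follows with $V'=(z-\bar R)\beta+Y'$.
\end{proof}

\subsection{Completion of the proof}

Let $W=\iota V$. By \eqref{eq:hat} and the uniqueness of martingale parts, $\sum_\alpha c_\alpha(Av)\hat R_\alpha=\hat R_v$. So $W(1)(v)$ has the variance \eqref{eq:sigma}.

Let $O_\omega(t)=\int_0^t\delta_{\Psi_u\pi\omega}\,du$. This is a $1$-Lipschitz path in $\cB^*$, and
\begin{equation}\label{eq:O}
O_\omega(\tm(S_kR))=\iota S_kR\quad\text{for all }k\ge0.
\end{equation}

\vspace{1ex}\noindent\textbf{Step 1: Orbits starting on the base.}
Let $\omega\sim\nu$. Apply Lemma~\ref{lem:induced} with $n$ replaced by $Kn$, for a fixed integer $K\ge2/\bar\varphi$. This changes $\lambda_n+e_n$ by a bounded factor. Then apply Lemma~\ref{lem:time}.

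For an integer $t\le n$, put $k=\lfloor\fp(t)\rfloor$ and $\xi=S_kR-Z(\fp(t))$. Then $\tm(S_kR)-t=\tm(\xi)$, so \eqref{eq:O} gives
\[
\|O_\omega(t)-\iota Z(\fp(t))\|\le|\tm(\xi)|+\|\iota\xi\|\le C\|\xi\|.
\]
On the event $\{\fp(n)\le Kn\}$,
\[
\|\xi\|\le\max_{k\le Kn}\|S_kR-Z(k)\|+\max_{k\le Kn}\sup_{u\in[0,1]}\|Z(k+u)-Z(k)\|.
\]
By (F1) and (F2), the last term has $L^\ell$ norm $\lp1$. The same holds for the oscillation of $V'$ over unit intervals, which allows us to pass to noninteger $t$. The complementary event has probability at most $\P(\tm(Z(Kn))<n)\le e^{-cn}$. On it we use $\|O_\omega(t)-t\mu\|\le2n$ and the Cauchy-Schwarz inequality, and its contribution is negligible. Altogether,
\begin{equation}\label{eq:base}
\Big\|\sup_{t\le n}\|O_\omega(t)-t\mu-\iota V'(t)\|\Big\|_p\lp\lambda_n+e_n.
\end{equation}

\vspace{1ex}\noindent\textbf{Step 2: Stationary orbits.}
A point with law $\mu$ has the form $x=\Psi_u\pi\omega'$, where $\omega'$ has law $\nu'=\varphi\nu/\bar\varphi$ and $0\le u<\varphi(\omega')$. The occupation measure of $x$ differs from $O_{\omega'}$ by at most $2\varphi(\omega')$.

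As in the proof of Proposition~\ref{prop:gordin}, $\|\E(\varphi\,|\,\omega_i,\,i\ge w)-\bar\varphi\|_1\le C\gamma^w$. So we can couple $\omega\sim\nu$ and $\omega'\sim\nu'$ in such a way that $\omega_i=\omega_i'$ for all $i\ge w$, outside an event of probability $O(\gamma^w)$. That event makes a negligible contribution. Off it, \eqref{eq:RE} gives $\|S_kR(\omega)-S_kR(\omega')\|\le C\Xi$ for all $k$, where
\[
\Xi=\sum_{i=0}^w\big(r(\omega_i)+r(\omega_i')\big)+\sum_{i>w}\gamma^{i-w}r(\omega_i).
\]
Given $t\le n$, choose $k\le Cn$ with $S_k\varphi(\omega)\le t<S_{k+1}\varphi(\omega)$, and apply \eqref{eq:O} to both $\omega$ and $\omega'$. We obtain
\[
\sup_{t\le n}\Big\|\int_0^t\delta_{\Psi_ux}\,du-O_\omega(t)\Big\|\le C\min\{\Xi,n\}+C\max_{k\le Cn}r(\omega_k).
\]
The last term has $L^p$ norm $O(\lambda_n)$. Since $\varphi\le Cr$, we have $\E\min\{r(\omega_0'),n\}^p\le Cn\|r\|_p^p$. For $i\ge1$, \eqref{eq:psi} gives $\|r(\omega_i')\|_p\le C\|r\|_p$. So the right-hand side has $L^p$ norm $\lp\lambda_n$.

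Hence \eqref{eq:base} also holds for the orbit of $x$. Since $t\mapsto n^{-1/2}\iota V'(nt)$ has the law of $W$, this proves Theorem~\ref{thm:master}.\qed

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

We may assume that $m\le m_\Gamma$. For each $v\in\cB$, the variable $W_n(1)(v)$ converges in distribution to $N(0,\sigma^2(v))$. Indeed, Theorem~\ref{thm:poly} applies to the span of $1$ and $v$, with the points $(A1,Av)(x_i)\in\R^2$ as in Example~\ref{ex:young}.

We first construct many nonnegative observables whose variance is at least a constant times their mean.

\begin{lem}\label{lem:bump}
Let $j$ be large and let $L$ be an integer with $1\le L\le2^j$. Put
\[
\cQ=\{Q\in\cD_j:m(Q)\ge2^{-L}m_\Gamma(\Sigma)\}.
\]
There are $v_Q\in\cB$, $Q\in\cQ$, with $v_Q\ge0$, $\sum_Qv_Q\le C$ and
\begin{gather}
m(Q)\le\mu(v_Q)\le1,\qquad\sigma^2(v_Q)\ge c\,\mu(v_Q),\label{eq:var}\\
\sum_{Q\in\cQ}|\xi(v_Q)|\le C(L2^j)^s\|\xi\|\quad\text{for all }\xi\in\cB^*.\label{eq:dual}
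\end{gather}
If $m_\Gamma$ has a positive continuous density, then the same holds with $L=1$ in \eqref{eq:dual} and with $\cQ=\{Q\in\cD_j:m(Q)>0\}$.
\end{lem}

\begin{proof}
For $0\le i\le L$, let $Q_i$ be the closed cube concentric with $Q$ and of side $(1+i/L)2^{-j}$. These cubes lie in a fixed compact subset of $\Sigma$. By the definition of $\cQ$, there is $i<L$ with $m_\Gamma(Q_{i+1})\le2m_\Gamma(Q_i)$. Choose a smooth $\psi$ with $1_{Q_i}\le\psi\le1_{Q_{i+1}}$ and $\|\psi\|_{C^s}\le C(L2^j)^s$. Then
\[
m(Q)\le m_\Gamma(\psi)\le Cm_\Gamma(\psi^2).
\]
In the case of a positive continuous density, this holds with $L=1$ and $i=0$.

Fix a smooth probability density $\vartheta$ with compact support in $(0,\eps)$. Set $v_Q(\Gamma(x,u))=\psi(x)\vartheta(u)$, and $v_Q=0$ outside the flow box. The supports have bounded overlap, so $\|\sum_Q\pm v_Q\|_{C^s}\le C(L2^j)^s$ for all choices of signs. This gives \eqref{eq:dual}.

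Write $v=v_Q$ and $y=\mu(v)=m_\Gamma(\psi)$. Then $y\le C2^{-j\beta}$ and $\nu(R_v)=\bar\varphi y$. The integral of $v$ over the crossing of the flow box above $x$ is $\psi(x)$. Since $\eps\le\inf\varphi$, a crossing meets at most two consecutive excursions from the base. So for every crossing that meets the excursion of $\omega$, the value $\psi(x)$ is at most $R_v(F^{-1}\omega)+R_v(\omega)+R_v(F\omega)$. Multiplying by $v$ and integrating,
\[
\bar\varphi\,m_\Gamma(\psi^2)\le\nu\big(R_v\,(R_v\circ F^{-1}+R_v+R_v\circ F)\big)\le3\nu(R_v^2).
\]
Thus $\nu(R_v^2)\ge cy$.

Since $R_v\ge0$, we have $\Cov(R_v,R_v\circ F^k)\ge-\bar\varphi^2y^2$ for all $k$. Use this for $|k|\le C\log(H/y)$, where $H=C4^{js}$, and use Proposition~\ref{prop:gordin} for the remaining $k$. We obtain
\[
\|\hat R_v\|_2^2\ge cy-Cy^2\log(H/y).
\]
Now $y\log(H/y)\le Cj2^{-j\beta}$, so $\|\hat R_v\|_2^2\ge cy/2$ for $j$ large. Finally, by \eqref{eq:sigma},
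\[
\bar\varphi^{1/2}\sigma(v)\ge\|\hat R_v\|_2-y\|\hat\varphi\|_2\ge c\sqrt y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Suppose that $W_n(1)$ converges in distribution to $G$. Then $G$ takes values in the closed separable subspace $\cM$, and $G(v)$ has law $N(0,\sigma^2(v))$ for every $v\in\cB$. The evaluations at $v\in\cB$ form a norming linear space of functionals. Hence $G$ is Gaussian, and $\E\|G\|<\infty$.

Let $s<\tau(m)$, and take $L=2dj$ in Lemma~\ref{lem:bump}. The cubes outside $\cQ$ contribute $O(1)$ to $\sum_Qm(Q)^{1/2}$. Hence
\[
\E\|G\|\ge c(j2^j)^{-s}\sum_{Q\in\cQ}\sigma(v_Q)\ge c(j2^j)^{-s}\Big(\sum_{Q\in\cD_j}m(Q)^{1/2}-C\Big).
\]
The right-hand side is unbounded in $j$, a contradiction.

In the remaining case, we may take $m$ to be the restriction of $m_\Gamma$ to a ball. Using the last part of Lemma~\ref{lem:bump}, define seminorms $p_j(\xi)=2^{-js}\sum_Q|\xi(v_Q)|$. Then $p_j(\xi)\le C\|\xi\|$. Also $p_j(\xi)\to0$ for every finite signed measure $\xi$, since $\sum_Qv_Q\le C$. So $p_j\to0$ pointwise on $\cM$, and $\E p_j(G)\to0$ by dominated convergence. But \eqref{eq:var} gives $\E p_j(G)\ge c2^{-js}2^{j(d-1)/2}=c$, again a contradiction.
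\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Put $\Delta=\sqrt n\,\cW_1(W_n,W)$. Take $j$, $L$ and $v_Q$ as in Lemma~\ref{lem:bump}, and write $y_Q=\mu(v_Q)$. Let $0<t\le n$. Since $v_Q\ge0$,
\[
\sqrt n\,W_n(t/n)(v_Q)\ge-ty_Q.
\]
On the other hand, $G_Q=\sqrt n\,W(t/n)(v_Q)$ is a centred Gaussian variable with variance at least $cty_Q$. Suppose that $ty_Q\le1$, so that $ty_Q\le\sqrt{ty_Q}$. Then, under every coupling,
\[
\E\big|\sqrt n\,W_n(t/n)(v_Q)-G_Q\big|\ge\E\big(-G_Q-\sqrt{ty_Q}\,\big)^+\ge c\sqrt{ty_Q}.
\]
By \eqref{eq:dual},
\begin{equation}\label{eq:low}
\sum_{Q\in\cQ:\ ty_Q\le1}\sqrt{ty_Q}\le C(L2^j)^s\Delta\qquad\text{for all }0<t\le n.
\end{equation}
Taking $t=1$ and fixed $j,L$ with $\cQ\ne\emptyset$, we see that $\Delta\ge c$.

Next, sum \eqref{eq:low} over $t=n2^{-k}$, $0\le k\le\lceil\log_2n\rceil$. If $ny_Q\le1$, then $Q$ contributes $\sqrt{ny_Q}$ at $t=n$. Otherwise one of these values of $t$ satisfies $\frac12<ty_Q\le1$. Since $y_Q\ge m(Q)$, it follows that
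\begin{equation}\label{eq:level}
2^{-js}\sum_{Q\in\cQ}\min\{1,\sqrt{nm(Q)}\}\le C\ell L^s\Delta.
\end{equation}

By Remark~\ref{rem:Theta}, we can fix $K$ so that the levels $j>K\ell$ contribute $O(1)$ to $\Theta_s(m,n)$. The levels with $2^j<\ell^2$ contribute $O(\ell^{2d})$. For the other levels, take $L=\lceil K'\ell\rceil\le2^j$, with $K'$ so large that $\sum_{Q\notin\cQ}\sqrt{nm(Q)}\le1$, and apply \eqref{eq:level}. Altogether, $\Theta_s(m,n)\lp1+\Delta\le C\Delta$.
\end{proof}

\appendix

\section{Square roots of random matrices}

\begin{thm}\label{thm:sqrt}
Let $\Pi_1,\dots,\Pi_k$, $k\le n$, be random symmetric matrices of size $N'\le n^K$ with $0\le\Pi_i\le I$. Suppose that those with odd index are independent, and that those with even index are independent. Let $P=\sum_i\Pi_i$ and $\bar P=\E P$. Then $\|P^{1/2}-\bar P^{1/2}\|_\ell\le C\ell^2$, where $C$ depends only on $K$.
\end{thm}

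\begin{proof}
We use the matrix Bernstein inequality \cite[Theorem~1.4]{T12}. It states that if $Y_i$ are independent centred symmetric matrices of size $N'$, with $\|Y_i\|\le b$ and $\|\sum\E Y_i^2\|\le\varsigma^2$, then
\[
\P\Big(\big\|\textstyle\sum_iY_i\big\|\ge x\Big)\le2N'\exp\Big(-\dfrac{x^2/2}{\varsigma^2+bx/3}\Big).
\]
For $t>0$, let $H_t=(\bar P+t)^{-1/2}$ and $\eps_t=\|H_t(P-\bar P)H_t\|$. Put $Y_i=H_t(\Pi_i-\E\Pi_i)H_t$. Since $0\le H_t\Pi_iH_t\le t^{-1}I$, we have $\|Y_i\|\le t^{-1}$ and
\[
\sum_i\E Y_i^2\le\sum_i\E(H_t\Pi_iH_t)^2\le t^{-1}H_t\bar PH_t\le t^{-1}I.
\]
Applying the inequality to each parity class and integrating the tail, we get $\|\eps_t\|_\ell\le C\ell\,t^{-1/2}$ for $t\ge1$. Also, $\eps_t\le n/t$ for all $t$.

We claim that
\[
\|(P+t)^{-1}-(\bar P+t)^{-1}\|\le t^{-1}\min\{1,2\eps_t\}.
\]
The bound $t^{-1}$ holds because both matrices lie between $0$ and $t^{-1}I$. For $\eps_t\le\frac12$, the bound $2\eps_t/t$ follows from $(P+t)^{-1}=H_t(I+\sum_iY_i)^{-1}H_t$. This proves the claim.

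Finally,
\[
P^{1/2}-\bar P^{1/2}=\frac1\pi\int_0^\infty t^{1/2}\big((\bar P+t)^{-1}-(P+t)^{-1}\big)\,dt.
\]
By Minkowski's inequality, the $L^\ell$ norm of this matrix is at most
\[
\int_0^1t^{-1/2}\,dt+C\ell\int_1^{n^2}t^{-1}\,dt+2n\int_{n^2}^\infty t^{-3/2}\,dt\le C\ell^2.\qedhere
\]
\end{proof}

\end{document}
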